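\documentclass[11pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}

\title[Equality of the Hardy and Bergman numbers]{On the equality of the Hardy and Bergman numbers of a planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the Hardy number $h(D)$ and the Bergman number $b(D)$ of an arbitrary planar domain $D$ to be equal. Equality holds exactly when $h(D)$ is attained by a function $a+e^F$ with values in $D$, where $F$ is univalent and has real part bounded below. If $D$ contains no arbitrarily wide annuli around infinity, equality holds exactly when $D$ contains a simply connected domain with the same Hardy number. We also estimate $b(D)-h(D)$ from both sides. The proofs rest on a collar lemma for minimal hyperbolic geodesics and an energy estimate for the Green function.
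\end{abstract}

\maketitle

\section{Introduction}

The range of a holomorphic function on the unit disk $\D$ restricts its growth. The Hardy number and the Bergman number of a domain measure this restriction in two different scales of spaces. They agree for simply connected domains, but not in general. The purpose of this paper is to determine when they agree.

\medskip

Let $p>0$ and $\alpha>-1$. A holomorphic function $f$ on $\D$ is in the Hardy space $H^p$, respectively in the Bergman space $A^p_\alpha$, if
\[
\sup_{0<r<1}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta<\infty,\quad\text{respectively}\quad\int_\D|f(z)|^p(1-|z|)^\alpha\,dA(z)<\infty .
\]
With the convention $\sup\emptyset=0$, put
\[
h(f)=\sup\{p:\ f\in H^p\},\qquad b(f)=\sup\Big\{\frac{p}{\alpha+2}:\ f\in A^p_\alpha\Big\}.
\]
The Hardy number $h(D)$ and the Bergman number $b(D)$ of a domain $D\subset\C$ are the infima of $h(f)$ and $b(f)$ over the set $\Hol(\D,D)$ of holomorphic maps from $\D$ into $D$. The first was introduced by Hansen \cite{Hans} and the second by Karafyllia \cite{Krf}. One always has $h(D)\le b(D)$.

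The Hardy number belongs to potential theory. Ess\'en \cite{Ess} and Kim and Sugawa \cite{KS} expressed it through harmonic measure, and Betsakos and Cruz-Zamorano \cite{BZ} through the Green function. The Bergman number belongs to hyperbolic geometry: Contreras, Cruz-Zamorano, and Rodr\'iguez-Piazza \cite{CZRP} expressed it through the hyperbolic distance (Theorem \ref{ThA} below).

Karafyllia and Karamanlis \cite{KK} proved that $h(D)=b(D)$ for simply connected $D$. In \cite{BZ} this was extended to a class of domains whose holes lie in a bounded set. On the other hand, there are domains with $h(D)<b(D)=\infty$ \cite{BZ}, with $0=h(D)<b(D)<\infty$ \cite{CZRP}, and, as Betsakos and Karamanlis \cite{BK} recently showed, with $0<h(D)<b(D)<\infty$. The problem of finding a necessary and sufficient condition for $h(D)=b(D)$ is stated as open in \cite{BK}. We solve it for all domains.

We call $f$ \emph{logarithmically univalent} if $f=a+e^F$, where $a\in\C$ and $F$ is univalent on $\D$ with $\Re F$ bounded below. Such a function can repeat a value only by winding around $a$.

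\begin{theorem}\label{T1}
A domain $D\subset\C$ satisfies $h(D)=b(D)$ if and only if there is a logarithmically univalent $f\in\Hol(\D,D)$ with $h(f)=h(D)$.
\end{theorem}

The main point is necessity, where a univalent map has to be produced from the equality of two exponents. The construction also gives the size of the gap when equality fails. Let
\[
u(D)=\inf\{h(f):\ f\in\Hol(\D,D)\text{ is logarithmically univalent}\}.
\]

\begin{theorem}\label{T2}
Every domain $D\subset\C$ satisfies $b(D)\le u(D)\le\frac32\,b(D)$. Moreover, there is an absolute constant $c>0$ such that, if $b(D)<\infty$, then
\[
c\,\big(u(D)-h(D)\big)\le b(D)-h(D)\le u(D)-h(D).
\]
\end{theorem}

We do not know the best values of the constants $\frac32$ and $c$. The proofs of Theorems \ref{T1} and \ref{T2} are in Section 3.

\medskip

Winding is needed only to cross wide annuli. Suppose that $0\in D\ne\C$ and that, for some $M>1$,
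\begin{equation}\label{A}
\C\setminus D\ \text{ meets }\ \{r\le|w|\le Mr\}\ \text{ for every } r\ge\dist(0,\partial D).
\end{equation}
These are the domains considered in \cite[Theorem 1.2]{BK}. For them the criterion can be stated in terms of subdomains. Let $s(D)$ be the infimum of $h(\Omega)$ over all simply connected domains $\Omega\subset D$.

\begin{theorem}\label{T3}
Suppose that $D$ satisfies \eqref{A}. Then $h(D)=b(D)$ if and only if $D$ contains a simply connected domain $\Omega$ with $h(\Omega)=h(D)$. Moreover, if $b(D)<\infty$, then
\[
c(M)\,\big(s(D)-h(D)\big)\le b(D)-h(D)\le s(D)-h(D),
\]
where $c(M)>0$ depends only on $M$.
\end{theorem}

Thus, under \eqref{A}, every case of equality comes from the theorem of Karafyllia and Karamanlis. The hypothesis cannot be dropped: $D=\C\setminus\{\pm1\}$ has $h(D)=b(D)=0$, while $s(D)=1/2$. Theorem \ref{T3} is proved in Section 4.

\medskip

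In Section 5 we draw some geometric consequences. For instance, a hyperbolic domain that is invariant under a dilation satisfies $h(D)=b(D)$ if and only if it is simply connected.

\section{Preliminaries}

We denote by $\lambda_D$ and $\rho_D$ the hyperbolic density and distance of a hyperbolic domain $D$, normalized by $\lambda_\D(z)=2/(1-|z|^2)$. The distance is complete, and holomorphic maps do not increase it; see \cite{BM}. By comparison with a twice punctured plane (see \cite{BP}), there is $c=c(D)>0$ such that
\begin{equation}\label{landau}
\lambda_D(w)\ge\frac{c}{|w|\log|w|}\qquad\text{for large }|w|.
\end{equation}
We write $C_R=\{w\in D:|w|=R\}$. The letters $c$ and $C$ denote positive constants which may change from line to line. We will use three known results.

\begin{known}[{\cite[Theorem 1.2]{CZRP}}]\label{ThA}
If $D$ is an unbounded hyperbolic domain and $w_0\in D$, then
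\[
b(D)=\liminf_{R\to\infty}\frac{\rho_D(w_0,C_R)}{\log R}.
\]
\end{known}

\begin{known}[\cite{KK}, {\cite[Theorem 3.16]{Dur}}]\label{ThB}
If $f$ maps $\D$ conformally onto $\Omega$, then $b(\Omega)=h(\Omega)=h(f)\ge1/2$.
\end{known}

\begin{known}[{\cite[Theorem 1]{Hej}}]\label{ThC}
Let $\varphi_k:\D\to D_k$ be universal covering maps with $\varphi_k(0)=1$ and $\varphi_k'(0)>0$. If $\varphi_k$ converges locally uniformly to a nonconstant holomorphic function $\varphi$, then $D_k$ converges to its Carath\'eodory kernel with respect to $1$, and $\varphi$ is a universal covering map of the kernel.
\end{known}

Bounded domains have $h=b=\infty$, and non-hyperbolic domains have $h=b=0$; see \cite{Krf}. Since a function $f\in H^p$ satisfies $|f(z)|\le C(1-|z|)^{-1/p}$, we have
\begin{equation}\label{growth}
h(f)\le\liminf_{k\to\infty}\frac{\rho_\D(0,z_k)}{\log|f(z_k)|}\qquad\text{whenever } f(z_k)\to\infty .
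\end{equation}
If $h(D)>0$, then $D$ has a Green function $g_D$ \cite[Theorem 2.4]{KS}. The next estimate is standard.

\begin{lemma}\label{Lgreen}
If $0\in D$ and $0<p<h(D)$, then $g_D(w,0)\le C|w|^{-p}$ for all $w\in D\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $f:\D\to D$ be a universal covering map with $f(0)=0$. Then $f\in H^p$, and $g_D(w,0)=\sum_{f(z)=w}\log(1/|z|)$ by \cite[Theorem 15.6]{Mar}. Fix an integer $m\ge p$. Jensen's formula for $1-(f/w)^m$ and the inequality $\log(1+t^m)\le\frac mp t^p$ give $g_D(w,0)\le\frac mp\|f\|_{H^p}^p|w|^{-p}$.
\end{proof}

The following lemma contains the easy half of Theorems \ref{T1} and \ref{T2}.

\begin{lemma}\label{Leasy}
If $f\in\Hol(\D,D)$ is logarithmically univalent, then $h(f)\ge b(D)$.
\end{lemma}

\begin{proof}
We may assume that $D$ is unbounded and $b(D)>0$. Let $f=a+e^F$, let $0<p<q<b(D)$, and write $\rho=\rho_\D(0,z)$. Theorem \ref{ThA} gives $|f(z)|\le Ce^{\rho/q}$, so $-C\le\Re F(z)\le C+\rho/q$. By the Schwarz--Pick lemma for a half-plane, $(1-|z|^2)|F'(z)|\le C(1+\rho)$. Hence $|F(z)|\le C(1+\rho)^2$. Since $F$ is univalent, the integral of $|F'|^2$ over $\{\rho<n\}$ is at most $Cn^4$ for $n\ge1$. Therefore
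\[
\int_\D e^{p\Re F}|F'|^2(1-|z|)\,dA\le C\sum_{n\ge1}n^4e^{pn/q}e^{-n}<\infty .
\]
By the Hardy--Stein criterion \cite[Theorem 1]{Yam}, $e^F\in H^p$.
\end{proof}

Our model of the hyperbolic plane will be the strip $S=\{z=x+iy:|y|<\pi/2\}$. Convexity in $S$ always means hyperbolic convexity. We have
\[
\lambda_S(z)=\frac1{\cos y}=\cosh\rho_S(z,\R),
\]
and $x$ is the point of $\R$ nearest to $z$. For $0<\delta<1/2$ and $d>0$, we set
\[
S_\delta=\{z\in S:\cos y>\delta\},\qquad \Sigma_d=\{z\in S:\rho_S(z,\R)<d/2\}.
\]
For $W\subset S$ we write $W[x_0]=\{z\in W:x>x_0\}$.

Let $I$ be a compact interval on one of the two boundary lines of $S$, with length $2r$ and with midpoint of real part $\xi$. Let $K(I)$ be the closed hyperbolic half-plane with ideal boundary $I$. Using the map $z\mapsto ie^z$, one checks that $K(I)$ lies on the same side of $\R$ as $I$, that
\begin{equation}\label{box}
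K(I)\subset\{|x-\xi|\le r,\ \cos y\le\tanh r\},
\end{equation}
and that $\sinh\rho_S(x,K(I))=\cosh(x-\xi)/\sinh r$ for $x\in\R$. For any closed half-plane $K$ we have $\lambda_{S\setminus K}/\lambda_S=\coth\rho_S(\cdot,K)$. Consequently, on the real axis,
\begin{equation}\label{halfplane}
\log\lambda_{S\setminus K(I)}(x)\le\frac{\sinh^2r}{2\cosh^2(x-\xi)},\qquad\lambda_{S[x_0]}(x)=\coth(x-x_0).
\end{equation}

We also need the submultiplicativity of the hyperbolic metric. Stronger forms are due to Solynin and to Kraus and Roth; see \cite{KR}. We include the short proof of the case that we use.

\begin{lemma}\label{Lsub}
Let $W_j\subset S$ be at most countably many convex domains whose intersection $W$ is a domain. Then $\lambda_W(x)\le\prod_j\lambda_{W_j}(x)$ for $x\in W\cap\R$.
\end{lemma}

\begin{proof}
The function $\psi_j=g_S(\cdot,x)-g_{W_j}(\cdot,x)$ is nonnegative and harmonic in $W_j$, and $\psi_j(x)=\log\lambda_{W_j}(x)$. Define $\psi$ in the same way for $W$. Each point of $S\cap\partial W$ lies on some $\partial W_j$, and there $\psi$ and $\psi_j$ have the same limit. At all other boundary points of $W$, including $\infty$, $\psi$ tends to $0$. The maximum principle gives $\psi\le\sum_j\psi_j$.
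\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2}}

The plan is the following. We take a minimal geodesic running from the unit circle to $C_R$, and we show that a logarithm of the covering map is univalent on a fixed collar around it. Next, we widen the collar. The hyperbolic length of the geodesic in the widened collar is controlled by the decay of the Green function. Finally, we join the collars that correspond to different values of $R$.

Until the proofs of the theorems, $D$ is an unbounded hyperbolic domain with $b(D)<\infty$. After a similarity, $0\in D$ and $\dist(0,\partial D)=2$. Let $D_1=\{w\in D:|w|>1/2\}$. For $R>2$, let $X_R$ be the component of $\{w\in D_1:|w|<R\}$ that contains $\partial\D$. The domains $X_R$ increase to $D_1$. Hence every compact set $E\subset D_1$ lies in $X_R$ for large $R$, and
\begin{equation}\label{diam}
\limsup_{R\to\infty}\ \sup_{w,w'\in E}\rho_{X_R}(w,w')<\infty .
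\end{equation}

\begin{lemma}\label{Lline}
For all large $R$ there is a universal covering map $\Pi:S\to X_R$ with the following properties.\\
{\rm(i)} $\rho_{X_R}(\Pi(s),\Pi(t))=|s-t|$ for all $s,t\in\R$.\\
{\rm(ii)} $|\Pi(0)|=1$, $|\Pi(t)|\to1/2$ as $t\to-\infty$, and $|\Pi(t)|\to R$ as $t\to+\infty$.\\
{\rm(iii)} $|\Pi(L)|\ge R/e$, where $L=\rho_D(0,C_R)+\log\log R+C$ and $C$ depends only on $D$.
\end{lemma}

\begin{proof}
Write $X=X_R$ and $\ell=\rho_D(0,C_R)$. Note that $\ell\to\infty$ as $R\to\infty$. Let $\sigma:[0,\ell]\to D$ be a shortest path from $0$ to $C_R$, parametrized by hyperbolic length in $D$.

The points of $\overline\D$ are at $\rho_D$-distance at most $\log3<2$ from $0$. So, for $2<t<\ell$, the $\rho_D$-disk with center $\sigma(t)$ and radius $m(t)=\min\{t-2,\ell-t\}$ lies in $X$. A covering map $\D\to D$ that sends $0$ to $\sigma(t)$ therefore maps $\{|z|<\tanh(m(t)/2)\}$ into $X$. By the Schwarz--Pick lemma, $\lambda_X\le\lambda_D\coth(m(t)/2)$ at $\sigma(t)$. Hence $\rho_X(\sigma(3),\sigma(\ell-1))\le\ell+C$.

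Put $w_\epsilon=\sigma(\ell-\epsilon)$ for small $\epsilon>0$. The same disk argument at $t=\ell-1$ gives $\rho_X(\sigma(\ell-1),w_\epsilon)\le\log(C/\epsilon)$. The point $\sigma(3)$ lies in a fixed compact subset of $D_1$, so \eqref{diam} yields
\begin{equation}\label{weps}
\rho_X(w,w_\epsilon)\le\ell+\log(C/\epsilon),\qquad |w|=1 .
\end{equation}
Also, \eqref{landau} gives $\log(R/|w_\epsilon|)\le C\epsilon\log R$.

Join $\frac12+\epsilon$ to $w_\epsilon$ by a shortest path $\gamma_\epsilon:[-s_\epsilon,t_\epsilon]\to X$, parametrized by hyperbolic length in $X$, so that $\gamma_\epsilon(0)$ is its first point on $\partial\D$. Both $s_\epsilon$ and $t_\epsilon$ tend to $\infty$ as $\epsilon\to0$, and $t_\epsilon$ is bounded by the right side of \eqref{weps}. The function $\log\log(R/|w|)$ is $1$-Lipschitz in the hyperbolic metric of $\{0<|w|<R\}$, and hence in that of $X$. Thus
\begin{equation}\label{approach}
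\log\frac{R}{|\gamma_\epsilon(t)|}\le e^{t_\epsilon-t}\log\frac R{|w_\epsilon|}\le Ce^{\ell-t}\log R .
\end{equation}

Along a sequence $\epsilon\to0$, the paths $\gamma_\epsilon$ converge to an isometric embedding $\gamma:\R\to X$. Let $\Pi:S\to X$ be the covering map that equals $\gamma$ on $\R$. Then (i) holds, and \eqref{approach} gives (iii) and the limit at $+\infty$ in (ii). For $t\le0$ we have $|\gamma(t)|\le1$, and $\gamma$ leaves every compact subset of $X$. This gives the limit at $-\infty$.
\end{proof}

Let $\Gamma$ be the covering group of $\Pi$. Let $\Phi$ be a branch of $\log\Pi$, and let $\Gamma_0=\{T\in\Gamma:\Phi\circ T=\Phi\}$. Then $\Phi(z)=\Phi(z')$ if and only if $z'=Tz$ for some $T\in\Gamma_0$. By (i),
\begin{equation}\label{minimal}
\rho_S(s,Tt)\ge|s-t|,\qquad s,t\in\R,\ T\in\Gamma .
\end{equation}
Define $d_1>0$ by $\cosh d_1=7$. Then $\cosh(d_1/2)=2$, so that $\Sigma_{d_1}=\{|y|<\pi/3\}$. The next lemma is an analogue, for minimal geodesics, of the collar lemma for simple closed geodesics \cite{Keen}. This is where planarity is used.

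\begin{lemma}\label{Lcollar}
If $T\in\Gamma_0\setminus\{\id\}$, then $\rho_S(\R,T\R)\ge d_1$. In particular, $\Phi$ is univalent on $\{|y|<\pi/3\}$.
\end{lemma}

\begin{proof}
By (i) and (ii), $\Phi(\R)$ is a simple curve in the strip $\{-\log2<\Re\zeta<\log R\}$ which runs from one side of this strip to the other. It divides the strip into two components, one on its left and one on its right. Its preimage under $\Phi$ is the locally finite union of the oriented lines $T\R$, $T\in\Gamma_0$. These lines are pairwise disjoint, by \eqref{minimal} and because covering transformations other than the identity have no fixed points.

A segment from $\R$ to another of these lines begins with a subsegment that joins $\R$ to one of them through a single complementary component $U$. So we may assume that both $\R$ and $T\R$ lie on $\partial U$. The connected set $\Phi(U)$ lies on one side of $\Phi(\R)$. Hence $U$ is on the left of both $\R$ and $T\R$, or on the right of both.

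Transfer everything to the upper half-plane by $\zeta=ie^z$, and write
\[
T(\zeta)=\frac{\alpha\zeta+\beta}{\mu\zeta+\nu},\qquad\alpha,\beta,\mu,\nu\in\R,\quad\alpha\nu-\beta\mu=1 .
\]
A direct calculation gives
\begin{equation}\label{cosh}
2\cosh\rho_S(s,Tt)=\alpha^2e^{t-s}+\nu^2e^{s-t}+\beta^2e^{-s-t}+\mu^2e^{s+t}.
\end{equation}
Take $s=-t$ and let $t\to\pm\infty$. By \eqref{minimal}, we get $|\alpha|\ge1$ and $|\nu|\ge1$.

The line $T\R$ runs from $\beta/\nu$ to $\alpha/\mu$ and does not cross the imaginary axis. The condition on the side of $U$ says that $|\alpha/\mu|<|\beta/\nu|$. So $\alpha\nu$ and $\beta\mu$ have the same sign, and $|\alpha\nu|<|\beta\mu|$. It follows that $\alpha\nu<0$ and $|\beta\mu|=|\alpha\nu|+1$. Since $T$ is not elliptic, $\big||\alpha|-|\nu|\big|=|\alpha+\nu|\ge2$. Therefore $|\alpha\nu|\ge3$ and $|\beta\mu|\ge4$. Now \eqref{cosh} gives $\cosh\rho_S(s,Tt)\ge|\alpha\nu|+|\beta\mu|\ge7$.
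\end{proof}

A positive harmonic function $G$ on $S$ satisfies Harnack's inequality $|\nabla\log G|\le\lambda_S$. In particular, for $L>0$, the quantity
\[
\mathcal{D}(G,L)=L+\log\frac{G(L)}{G(0)}
\]
is nonnegative. It vanishes for the Poisson kernel $P(z)=e^{-x}\cos y$. We measure the deviation of $G$ from $P$ by
\[
Q=\cos y\,\big|\nabla\log(G/P)\big|,\qquad 0\le Q\le2 .
\]

\begin{lemma}\label{Lenergy}
There is an absolute constant $C$ such that
\[
\int_{S\cap\{0<x<L\}}Q^2\,dA\le\pi\,\mathcal{D}(G,L)+C .
\]
\end{lemma}

\begin{proof}
Put $U=\log(G/P)$. Since $G$ and $P$ are harmonic and $\nabla\log P=(-1,-\tan y)$, we have $\Delta U=-|\nabla U|^2+2U_x+2U_y\tan y$. This can be written as
\[
Q^2=\frac{\partial}{\partial x}\big(\cos^2y\,(2U-U_x)\big)-\frac{\partial}{\partial y}\big(\cos^2y\;U_y\big).
\]
Integrate over the rectangle. The last term contributes nothing, because $\cos^2y\,|U_y|\le2\cos y$. Moreover, $|U(x+iy)-U(x)|\le2\rho_S(iy,0)$, which is an integrable function of $y$. Hence
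\[
\int_{-\pi/2}^{\pi/2}\cos^2y\,(2U-U_x)\,dy=\pi U(x)+O(1).
\]
Finally, $U(L)-U(0)=\mathcal{D}(G,L)$.
\end{proof}

The following lemma is the key step. It shows that an invariant harmonic function can decay almost as fast as $P$ only if the translates of $\R$ mostly stay far from $\R$. The use of Euclidean area in its proof is modeled on the estimates for half-plane capacity in \cite{LLN} and \cite{RW}.

\begin{lemma}\label{Lkey}
Let $0<d\le d_1$ and $0<\delta<1/2$. Let $\Gamma'$ be a group of conformal automorphisms of $S$ such that
\begin{equation}\label{sep}
\rho_S(s,Tt)\ge\max\{d,|s-t|\},\qquad s,t\in\R,\ T\in\Gamma'\setminus\{\id\}.
\end{equation}
Then there is a convex domain $W$ with $\Sigma_d\subset W\subset S_\delta$ and $W\cap TW=\emptyset$ for all $T\in\Gamma'\setminus\{\id\}$, which has the following property. If $G$ is a positive $\Gamma'$-invariant harmonic function on $S$, $x_0>0$, and $L\ge x_0+1$, then
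\[
\rho_{W[x_0]}(x_0+1,L)\le(1+C\delta)L+C\,\mathcal{D}(G,L)+C'.
\]
Here $C$ depends only on $d$, and $C'$ only on $d$ and $\delta$.
\end{lemma}

\begin{proof}
In this proof, $c$ and $C$ depend only on $d$. For $T\ne\id$, let $d_T=\rho_S(\R,T\R)$, and let $p_T$ be the midpoint of the common perpendicular of $\R$ and $T\R$. The set $\{z:\rho_S(z,T\R)\le\rho_S(z,\R)\}$ is the half-plane cut off by the perpendicular bisector through $p_T$. It has the form $K(I_T)$. Let $2r_T$ be the length of $I_T$, and let $\xi_T$ be the real part of its midpoint. Then
\[
\Re p_T=\xi_T,\qquad\cos\Im p_T=\tanh r_T=\frac1{\cosh(d_T/2)} .
\]
In particular, $r_T\le C$. The lines $T\R$ are $d$-separated, so these half-planes form a locally finite family. The Dirichlet domain
\[
W_0=S\setminus\bigcup_{T\ne\id}K(I_T)
\]
is convex, contains $\Sigma_d$, and is disjoint from its translates. We take $W=W_0\cap S_\delta$.

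\smallskip
\noindent\textit{Step 1: a covering.} Call $I_T$ \emph{dominant} if no interval $I_{T'}$ that meets it is more than twice as long. Starting from any $I_T$, pass repeatedly to an intersecting interval that is more than twice as long. The lengths are bounded, so the process ends at a dominant interval $I$. We have $|I|\ge|I_T|$ and $I_T\subset3I$, where $kI$ is the interval concentric with $I$ and $k$ times as long.

Among the dominant intervals with $r_T\ge\delta$, choose a maximal disjoint family $I_j=I_{T_j}$, with parameters $r_j$ and $\xi_j$. Every dominant $I$ of length at least $2\delta$ meets some $I_j$. Then $|I|\le2|I_j|$, and so $3I\subset9I_j$. By \eqref{box}, the half-planes with $r_T<\delta$ miss $S_\delta$. Therefore
\[
W[x_0]\supset\big(S_\delta\cap S[x_0]\big)\setminus\bigcup_jK(9I_j).
\]
The right side is a convex domain, because the intervals $9I_j$ form a locally finite family.

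On $\R$ we have $\lambda_{S_\delta}\le1+C\delta$. By Lemma \ref{Lsub} and \eqref{halfplane}, the density $\lambda=\lambda_{W[x_0]}$ satisfies
\[
\log\lambda(x)\le C\delta+\log\coth(x-x_0)+C\sum_j\frac{r_j^2}{\cosh^2(x-\xi_j)} .
\]
For $x\ge x_0+1$ we have $1\le\lambda(x)\le C$, since $\Sigma_d\subset W\subset S$. Hence $\lambda\le1+C\log\lambda$ there. We now integrate over $[x_0+1,L]$. As the $I_j$ are disjoint, the sum of $r_j^2$ over the $\xi_j$ in any unit interval is at most $C$. So the terms with $\xi_j\notin[0,L]$ contribute at most $C$, and we obtain
\begin{equation}\label{step1}
\rho_{W[x_0]}(x_0+1,L)\le(1+C\delta)L+C\sum_{0\le\xi_j\le L}r_j^2+C .
\end{equation}

\smallskip
\noindent\textit{Step 2: each $I_j$ carries energy.} Let $B_j$ be the rectangle
\[
B_j=\{|x-\xi_j|\le r_j,\ \tanh2r_j<\cos y<\tanh3r_j\}
\]
on the same side of $\R$ as $I_j$. By dominance and \eqref{box}, $B_j$ misses every $K(I_T)$, that is, $B_j\subset W_0$. The $B_j$ are disjoint and the $T_j$ are distinct. Hence all the sets $B_j$ and $T_j^{-1}B_j$ are pairwise disjoint.

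Fix $j$ and write $T=T_j$. The hyperbolic area of $B_j$ equals $2r_j(1/\sinh2r_j-1/\sinh3r_j)\ge c$, and every $z\in B_j$ satisfies $\rho_S(z,p_T)\le C$. So $z$ is within distance $d_T/2+C$ of both $\R$ and $T\R$, which gives
\begin{equation}\label{heights}
\cos\Im z\ge cr_j,\qquad\cos\Im T^{-1}z\ge cr_j,\qquad z\in B_j .
\end{equation}

Let $V$, $v$, $v_T$ be the gradients of $\log G$, $\log P$, $\log(P\circ T^{-1})$ in the hyperbolic metric, and let $\|\cdot\|$ be the hyperbolic norm. Then $Q(z)=\|V(z)-v(z)\|$. Since $G$ is invariant, we also have $Q(T^{-1}z)=\|V(z)-v_T(z)\|$. Thus
\begin{equation}\label{triangle}
Q(z)+Q(T^{-1}z)\ge\|v(z)-v_T(z)\| .
\end{equation}

Now $v$ is the unit vector pointing to the end $-\infty$ of $\R$, and $v_T$ is the unit vector pointing to the corresponding end of $T\R$. Consider their components at $p_T$ along the common perpendicular. By the formula for the angle of parallelism, these have opposite signs and modulus $\tanh(d_T/2)$. So $\|v-v_T\|\ge2\tanh(d/2)$ at $p_T$.

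Moving the base point a distance $\rho$ changes $\|v-v_T\|$ by a factor of at most $e^\rho$. Indeed, an automorphism of $\D$ that moves $0$ a distance $\rho$ distorts chords of $\partial\D$ by at most this factor. Hence the right side of \eqref{triangle} is at least $c$ on $B_j$.

Euclidean area is $\cos^2y$ times hyperbolic area, and $T$ preserves the latter. So \eqref{heights} and \eqref{triangle} give
\begin{equation}\label{step2}
\int_{B_j}Q^2\,dA+\int_{T_j^{-1}B_j}Q^2\,dA\ge cr_j^2 .
\end{equation}

\smallskip
\noindent\textit{Step 3: summation.} Let $z\in B_j$ and $x'=\Re T_j^{-1}z$. Since $r_j\ge\delta$, the distances from $z$ to $\xi_j$ and to $T_jx'$ are at most some $\kappa=\kappa(d,\delta)$. By \eqref{sep}, $|x'-\xi_j|\le2\kappa$. So, if $0\le\xi_j\le L$, both $B_j$ and $T_j^{-1}B_j$ lie in $\{-2\kappa\le x\le L+2\kappa\}$. We sum \eqref{step2} over these $j$ and use $Q\le2$ and Lemma \ref{Lenergy} to get
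\[
\sum_{0\le\xi_j\le L}r_j^2\le C\,\mathcal{D}(G,L)+C'.
\]
Together with \eqref{step1}, this proves the lemma.
\end{proof}

It remains to join the domains obtained for different $R$. By Theorem \ref{ThA}, we can choose $R_n\to\infty$ with $\rho_D(0,C_{R_n})/\log R_n\to b(D)$. Let $\Pi_n$ and $L_n$ be given by Lemma \ref{Lline}. Then
\begin{equation}\label{Ln}
L_n\to\infty,\qquad\frac{L_n}{\log R_n}\to b(D),\qquad|\Pi_n(L_n)|\ge R_n/e .
\end{equation}
With Section 4 in mind, we allow two settings:
\begin{itemize}
\item[(I)] $Y=\exp^{-1}(D_1)$, $\chi=\exp$, and $\Phi_n=\log\Pi_n$ with $\Phi_n(0)\in[0,2\pi i]$;
\item[(II)] $Y=D_1$, $\chi=\id$, and $\Phi_n=\Pi_n$.
\end{itemize}
In both, $Y$ is a hyperbolic domain, $\Phi_n$ maps $S$ into $Y$, and $\chi\circ\Phi_n=\Pi_n$.

\begin{lemma}\label{Lglue}
Let $0<d\le d_1$ and $q\ge0$. Suppose that for each $\epsilon>0$ there are $\delta>0$ and convex domains $W_n$, with $\Sigma_d\subset W_n\subset S_\delta$, such that $\Phi_n$ is univalent on $W_n$ and
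\[
\limsup_{n\to\infty}\frac{\rho_{W_n[x_0]}(x_0+1,L_n)}{\log R_n}\le q+\epsilon\qquad\text{for every }x_0>0 .
\]
Then there is a univalent $F:\D\to Y$ with $h(\chi\circ F)\le q$.
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_d$. The points $\Phi_n(0)$ lie in a compact subset of $Y$. Also $|\Phi_n'(0)|=1/\lambda_{X_{R_n}}(\Pi_n(0))$ is bounded below, since $X_{R_n}\supset\{1/2<|w|<2\}$. Passing to a subsequence, we may assume that $\Phi_n$ converges locally uniformly to a map $\Phi_\infty:S\to Y$ which is univalent on $\Sigma$. Put $\zeta_0=\Phi_\infty(0)$.

We claim the following. Let $E\subset Y$ be a closed Jordan domain with $\zeta_0$ in its interior, and let $\epsilon>0$. Then for all large $n$ there is a simply connected domain $\Omega'\subset Y$, containing $E$ and $\Phi_n(L_n)$, such that
\begin{equation}\label{claim}
\rho_{\Omega'}(\zeta_0,\Phi_n(L_n))\le(q+2\epsilon)\log R_n .
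\end{equation}

Take $\delta$ and $W_n$ as in the hypothesis, and let $E^+\subset Y$ be a compact neighborhood of $E$. By Lemma \ref{Lline}(i), for $z\in S_\delta$ the distance from $\Pi_n(0)$ to $\Pi_n(z)$ in $X_{R_n}$ is at least $x-C(\delta)$. Apply \eqref{diam} to $\chi(E^+)\cup\partial\D$. We find $x_0>0$ such that, for large $n$, the point $\Phi_n(x_0)$ and the set
\[
V_n=\Phi_n(W_n[x_0])
\]
lie outside $E^+$. In particular, $\Phi_\infty(x_0)\notin E$.

Let $x_*$ be the last point of $[0,x_0]$ with $\Phi_\infty(x_*)\in E$. The set $J=E\cup\Phi_\infty([x_*,x_0])$ is a closed Jordan domain with an arc attached at one point. So it has a simply connected neighborhood $N_0\subset Y$. Let $B$ be an open disk centered at $\Phi_\infty(x_0)$ with $\overline B\subset N_0\cap\Phi_\infty(\Sigma)$. Let $N\subset N_0$ be the union of $B$ and a small neighborhood of $J\setminus B$, chosen so that $N$ is connected.

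The compact set $J\setminus B$ lies in the union of the interior of $E^+$ and $\Phi_\infty(\Sigma\cap\{x<x_0\})$. By Hurwitz's theorem, a compact subset of the latter set lies in $\Phi_n(\Sigma\cap\{x<x_0\})$ for large $n$, and then it misses $V_n$. So, if the neighborhood is small enough, then for large $n$
\[
N\cap(B\cup V_n)=B,\qquad B\cup V_n\subset\Phi_n(W_n).
\]
Also, for a fixed small $\eta>0$, the points $\Phi_n(x_0+\eta)\in V_n$ converge to a point of $B$.

Each of the domains $N$ and $B\cup V_n$ lies in a simply connected subdomain of $Y$, and their intersection is connected. By van Kampen's theorem, every loop in $N\cup V_n$ is contractible in $Y$. Adding to $N\cup V_n$ the interiors of all Jordan curves in it, we obtain a simply connected domain $\Omega'\subset Y$. We have
\begin{align*}
\rho_{\Omega'}(\zeta_0,\Phi_n(L_n))\le{}&\rho_N(\zeta_0,\Phi_n(x_0+\eta))+\rho_{\Sigma[x_0]}(x_0+\eta,x_0+1)\\
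&+\rho_{W_n[x_0]}(x_0+1,L_n).
\end{align*}
The first two terms are bounded as $n\to\infty$, and \eqref{claim} follows.

We can exhaust $\Omega'$ by closed Jordan domains. One of them contains $E$ and $\Phi_n(L_n)$ in its interior, and its interior satisfies \eqref{claim} with $3\epsilon$ in place of $2\epsilon$. Start with a small disk about $\zeta_0$ and repeat this step with $\epsilon=1/k$, $k=1,2,\dots$. We obtain an increasing sequence of Jordan domains and indices $n_k\to\infty$. The union $\Omega\subset Y$ of these domains is simply connected, and
\[
\rho_\Omega(\zeta_0,\Phi_{n_k}(L_{n_k}))\le(q+3/k)\log R_{n_k}.
\]
Let $F$ map $\D$ conformally onto $\Omega$ with $F(0)=\zeta_0$. Then \eqref{growth} and \eqref{Ln} give $h(\chi\circ F)\le q$.
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By Lemma \ref{Leasy}, $h(D)\le b(D)\le u(D)$. This gives the sufficiency in Theorem \ref{T1} and the upper bounds for $b(D)$ in Theorem \ref{T2}.

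If $b(D)=\infty$, the remaining statements are clear, since $\Hol(\D,D)$ contains bounded logarithmically univalent functions. If $D$ is not hyperbolic, let $F$ map $\D$ conformally onto $\{\Re\zeta>C\}$ with $C$ large. Then $e^F\in\Hol(\D,D)$ and $h(e^F)=0$, so again both theorems hold. We may therefore make the standing assumptions of this section. We work in setting (I), where $e^F$ is logarithmically univalent for every univalent $F:\D\to Y$.

First take $W_n=\{|y|<\pi/3\}$. By Lemma \ref{Lcollar}, $\Phi_n$ is univalent on $W_n$. By Lemma \ref{Lsub}, $\lambda_{W_n[x_0]}(x)\le\frac32\coth(x-x_0)$. So Lemma \ref{Lglue} applies with $q=\frac32b(D)$, and $u(D)\le\frac32b(D)$.

Next, define $G_n=g_D(\Pi_n(\cdot),0)$ if $h(D)>0$, and $G_n\equiv1$ if $h(D)=0$. These functions are positive and harmonic on $S$, and invariant under the covering group of $\Pi_n$. Since $D\supset\{|w|<2\}$, we have $G_n(0)\ge\log2$. By Lemma \ref{Lgreen} and \eqref{Ln},
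\begin{equation}\label{defect}
\limsup_{n\to\infty}\frac{\mathcal{D}(G_n,L_n)}{\log R_n}\le b(D)-h(D).
\end{equation}

By \eqref{minimal} and Lemma \ref{Lcollar}, the group $\Gamma_0$ associated with $\Pi_n$ satisfies \eqref{sep} with $d=d_1$. For a given $\delta$, let $W_n$ be the domain provided by Lemma \ref{Lkey}. Then $\Phi_n$ is univalent on $W_n$, and \eqref{Ln} and \eqref{defect} give
\[
\limsup_{n\to\infty}\frac{\rho_{W_n[x_0]}(x_0+1,L_n)}{\log R_n}\le(1+C\delta)\,b(D)+C\big(b(D)-h(D)\big)
\]
with an absolute constant $C$. Since $\delta$ is arbitrary, Lemma \ref{Lglue} produces a logarithmically univalent $f\in\Hol(\D,D)$ with
\begin{equation}\label{final}
h(f)\le b(D)+C\big(b(D)-h(D)\big).
\end{equation}
Hence $u(D)-h(D)\le(C+1)(b(D)-h(D))$, which completes the proof of Theorem \ref{T2}. If $h(D)=b(D)$, then \eqref{final} gives $h(f)=h(D)$, which completes the proof of Theorem \ref{T1}.
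\end{proof}

\section{Proof of Theorem \ref{T3}}

We keep the notation and the standing assumptions of Section 3. Condition \eqref{A} is not affected by the dilation that makes $\dist(0,\partial D)=2$. Under this condition, the collar lemma holds for the whole covering group.

\begin{lemma}\label{Lfull}
If $D$ satisfies \eqref{A}, then $\Gamma$ satisfies \eqref{sep} with some $d=d(M)\in(0,d_1]$.
\end{lemma}

\begin{proof}
In view of \eqref{minimal} and Lemma \ref{Lcollar}, we only need a lower bound for $\rho_S(s,Tt)$ when $T\in\Gamma\setminus\Gamma_0$.

For each $w\in X_R$ there is a point $a\notin X_R$ with $1/M\le|w/a|\le4$. Indeed, we can take $a=1/2$ if $|w|\le2$, and use \eqref{A} otherwise. Since $X_R\subset\C\setminus\{0,a\}$,
\[
|w|\lambda_{X_R}(w)\ge|w/a|\,\lambda_{\C\setminus\{0,1\}}(w/a)\ge c_0,
\]
where $c_0>0$ depends only on $M$.

If $T\notin\Gamma_0$, the segment from $s$ to $Ts$ projects to a closed curve that winds around $0$. Hence $\rho_S(s,Ts)\ge2\pi c_0$. By \eqref{minimal},
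\[
2\pi c_0\le\rho_S(s,Tt)+|s-t|\le2\rho_S(s,Tt).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $\Omega\subset D$ is simply connected, then Theorem \ref{ThB} gives $h(D)\le b(D)\le b(\Omega)=h(\Omega)$. This proves the sufficiency and the inequality $b(D)\le s(D)$. If $h(D)=\infty$, any disk in $D$ serves as $\Omega$.

Suppose that $b(D)<\infty$, and work in setting (II). By Lemma \ref{Lfull}, we can apply Lemma \ref{Lkey} to the full covering group of $\Pi_n$ and to the function $G_n$ of \eqref{defect}. The map $\Pi_n$ is univalent on the resulting domain $W_n$. As in the proof of \eqref{final}, Lemma \ref{Lglue} gives a univalent $F:\D\to D$ with
\[
h(F)\le b(D)+C(M)\big(b(D)-h(D)\big).
\]
The remaining assertions follow by taking $\Omega=F(\D)$.
\end{proof}

\section{Applications to the geometry of the domain}

Theorem \ref{T3} lets us decide whether $h(D)=b(D)$ without computing $b(D)$. We begin with domains of small Hardy number.

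\begin{proposition}\label{P1}
Suppose that $D$ satisfies \eqref{A} and $h(D)\le1/2$. Then
\[
b(D)-h(D)\ge c(M)\big(\tfrac12-h(D)\big).
\]
In particular, $h(D)<1/2$ implies $h(D)<b(D)$. If $D$ satisfies \eqref{A} and its complement lies on a ray, then $h(D)=b(D)$ if and only if $h(D)=1/2$.
\end{proposition}

\begin{proof}
By Theorem \ref{ThB}, $s(D)\ge1/2$. If the complement lies on a ray, then $D$ contains a slit plane, so $s(D)=1/2$. Now apply Theorem \ref{T3}.
\end{proof}

Equality also has a topological consequence at infinity. Blow-down limits were recently used by Karafyllia \cite{Krf2} to estimate the Hardy number of a simply connected domain. For multiply connected domains they give an obstruction to equality.

\begin{proposition}\label{P2}
Suppose that a translate of $D$ satisfies \eqref{A} and that $h(D)=b(D)<\infty$. Then there are points $\zeta_k\in D$, $\zeta_k\to\infty$, such that the domains $\zeta_k^{-1}D$ converge, in the Carath\'eodory sense with respect to $1$, to a simply connected domain different from $\C$.
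\end{proposition}

\begin{proof}
Write $b=b(D)$. By Theorem \ref{T3}, there is a simply connected $\Omega\subset D$ with $h(\Omega)=b$. Fix $w_0\in\Omega$. By Theorems \ref{ThA} and \ref{ThB}, $b\ge1/2$ and there are $w_n\to\infty$ with $\rho_\Omega(w_0,w_n)=(b+o(1))\log|w_n|$.

Let $\sigma_n$ be the geodesic of $\Omega$ from $w_0$ to $w_n$. Its hyperbolic length in $D$ is at least $(b-o(1))\log|w_n|$. So, for fixed $k$,
\[
\int_{\sigma_n}\big(\lambda_\Omega+k(\lambda_\Omega-\lambda_D)\big)\,|dw|\le(b+o(1))\log|w_n| .
\]
The integrand is positive, and the integral of $|dw|/|w|$ over $\sigma_n\cap\{|w|\ge k\}$ is at least $(1-o(1))\log|w_n|$. Hence there is $\zeta_k\in\Omega$ with $|\zeta_k|\ge k$ and
\[
|\zeta_k|\lambda_\Omega(\zeta_k)+k\,|\zeta_k|\big(\lambda_\Omega(\zeta_k)-\lambda_D(\zeta_k)\big)\le2b .
\]
Koebe's theorem gives $|\zeta_k|\lambda_\Omega(\zeta_k)\ge1/3$ for large $k$. Therefore $\lambda_D(\zeta_k)/\lambda_\Omega(\zeta_k)\to1$.

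Let $f_k$ be the Riemann map onto $\zeta_k^{-1}\Omega$ and $\varphi_k$ the universal covering map onto $\zeta_k^{-1}D$, both normalized as in Theorem \ref{ThC}. The numbers $f_k'(0)=2/(|\zeta_k|\lambda_\Omega(\zeta_k))$ stay between two positive constants. So a subsequence of $f_k$ converges to a univalent function $f$.

We can write $f_k=\varphi_k\circ\omega_k$, where $\omega_k:\D\to\D$ fixes $0$ and $\omega_k'(0)=\lambda_D(\zeta_k)/\lambda_\Omega(\zeta_k)\to1$. Thus $\omega_k\to\id$, and $\varphi_k\to f$ along the subsequence. By Theorem \ref{ThC}, the corresponding domains converge to $f(\D)$.
\end{proof}

For self-similar domains the criterion becomes purely topological.

\begin{proposition}\label{P3}
Let $D$ be a hyperbolic domain such that $\tau D=D$ for some $\tau\in\C$ with $|\tau|>1$. Then $b(D)<\infty$, and $h(D)=b(D)$ if and only if $D$ is simply connected.
\end{proposition}

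\begin{proof}
For $w\in D$ we have $\rho_D(w,\tau^nw)\le n\,\rho_D(w,\tau w)$, so $b(D)<\infty$ by Theorem \ref{ThA}. If $D$ is simply connected, the equality follows from Theorem \ref{ThB}.

Conversely, suppose that $h(D)=b(D)$. The complement of $D$ contains a sequence $\tau^na$ with $a\ne0$, so a translate of $D$ satisfies \eqref{A}. Let $\zeta_k$ be as in Proposition \ref{P2}. By invariance, $\zeta_k^{-1}D=\eta_k^{-1}D$ with $1\le|\eta_k|<|\tau|$, and we may assume that $\eta_k\to\eta$. These domains contain a fixed disk about $1$ for large $k$. Hence $\eta\in D$, and their kernel is $\eta^{-1}D$. So $D$ is simply connected.
\end{proof}

\textbf{Example.} Let $D$ be the right half-plane with the points $2^n$, $n\in\Z$, removed. Then $h(D)\ge1$ by monotonicity, and Proposition \ref{P3} gives $1\le h(D)<b(D)<\infty$. The same holds if we remove the disks $\{|w-2^n|\le2^n/10\}$ instead of the points. These are explicit domains of the kind whose existence is proved in \cite[Theorem 1.1]{BK}, and the second one is regular for the Dirichlet problem.

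\end{document}
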